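# Separating Dynamic Factors from Arbitrary Noise in High-Dimensional Matrix-Variate Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factor methods for high-dimensional time series require the noise to be either weak across series or white over time. This paper shows that neither property is needed. The noise may be any array independent of the factors, and it may have many components that are stronger and more persistent than the factors. Under conditions on signal strength and sample size, a polynomial-time eigen-analysis returns a short list that contains accurate estimates of the factors and of both loading spaces. For each noise array, this holds for all factor dynamics outside a set of small measure. Suppose the noise has $d$ prominent components and $K$ autocorrelations of the factor are generic. Then the sampling variance exceeds that of an oracle who observes the factors by a factor of order $d$ if $K=1$, $\log d$ if $K=2$, and $1$ if $K\ge3$. All three orders are optimal. We also show that the list, the exceptional set and a bias term are unavoidable. When the prominent noise is white and the remaining noise is serially correlated, the list reduces to one estimate and the number of factors is estimated consistently.

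**Keywords:** Denoising, Diamagnetic Inequality, Eigen-analysis, Factor Model, Matrix Time Series

## 1 Introduction

Many data sets record a table at each date, such as indicators by country or returns by size and investment. Factor models summarize these tables by a few latent series, and every such model needs a rule for telling factors from noise. Two rules are in common use. Under the first, the noise is weak: its covariance has bounded eigenvalues. See Chamberlain and Rothschild (1983), Bai and Ng (2002) and, for matrix data, Yu et al. (2022) and Chen and Fan (2023). Under the second, the noise is white, so it drops out of the autocovariances. See Lam and Yao (2012), Wang et al. (2019) and Han et al. (2024).

Gao and Tsay (2023) pointed out that noise in real data can be *prominent*, meaning that its eigenvalues compete with those of the factors. They studied the model
$$Y_t=LF_tR'+E_t,\qquad t=1,\dots,T,\tag{1.1}$$
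with finitely many prominent white-noise components. Their supplement sketches an extension in which the weak part of the noise is serially correlated. Qiao et al. (2025) and Chang et al. (2026) allow serial correlation in noise that the factors dominate. Wouters and Diks (2026) allow an arbitrary covariance for white noise. We know of no result for these models that leaves the serial dependence of the prominent noise unrestricted.

The goal of this paper is to determine what can be recovered in that case. Two obstacles are immediate. The noise may contain components that qualify as factors, so in general one can only return a list of candidates. The noise may also contain independent copies of a Gaussian factor, in which case the loading is not identified. We show that the second obstacle is rare, whatever the noise is.

To illustrate the idea, let $x\in\mathbb R^T$ be the path of a single factor with autocorrelations $\theta_k$, and let $J_k$ average the $k$-th lead and lag. The residual $J_kx-\theta_kx$ is nearly orthogonal to $x$. By independence, it is also nearly orthogonal to each noise series. We therefore search the prominent directions of the data for a series whose residuals are orthogonal to all those directions. The difficulty is to show that no combination of noise series passes this test. The lagged covariance matrices of an arbitrary noise do not commute, so there are no joint eigenvalues to count. We use an averaging inequality that holds without commutativity.

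There are three contributions. Firstly, we give error bounds for every noise array and fixed loadings, and evaluate them for generic factor dynamics (Theorems 1 and 2). Secondly, we prove matching lower bounds for the variance, and a lower bound for the bias (Theorem 3). Thirdly, we estimate the number of factors when white prominent noise is combined with serially correlated weak noise (Theorem 4), the model that Gao and Tsay (2023) left for future research.

For a comparison, let the matrices have $p$ entries and let the factors have strength $p^{1-\delta_1}$. Wang et al. (2019) assume white noise, require $T\gg p^{2\delta_1}$, and obtain the rate $p^{\delta_1}T^{-1/2}$. Example 1 below drops whiteness and requires only $T\ge p^{\delta_1(1+\gamma)}$, for any fixed $\gamma>0$ and large enough $K$. It gives the rate $p^{\delta_1/2}T^{-1/2}$ plus a bias.

The closest earlier idea is second-order source separation, which distinguishes sources by their autocorrelations; see Belouchrani et al. (1997), Barros and Cichocki (2001) and Chang et al. (2018). That work models all components as stationary and assumes that they are separated. Zhang et al. (2022) allow the eigen-gaps to vanish when the dimension is $o(T^{1/3})$, and He and Kressner (2022) use randomization for nearly commuting matrices. Here the other components follow no model, and their separation from the factors is proved. We borrow the use of lists from robust statistics (Charikar et al., 2017) and the notion of genericity from smoothed analysis (Spielman and Teng, 2004). Our criterion is related to the quadratic pseudospectrum of Cerjan et al. (2022). The averaging argument follows Wegner (1981). The inequality behind it is a case of the diamagnetic inequality (Kato, 1972; Hess et al., 1980); only its statistical use is new.

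Section 2 describes the model and the method, Section 3 states the theory, Section 4 works out two examples, and Section 5 concludes. The algorithm and all proofs are in the Appendix. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\sigma_j$ for the $j$-th largest singular value, and $\Pi_H$ for the projector onto the column space of $H$. For column spaces of equal dimension, $\operatorname{dist}(H_1,H_2)=\|\Pi_{H_1}-\Pi_{H_2}\|$.

## 2 Models and Methodology

### 2.1 Setting

In (1.1), $Y_t$ is $p_1\times p_2$ and $F_t$ is $r_1\times r_2$. The loadings $L$ and $R$ are nonrandom and have full column rank. Put $p=p_1p_2$, $r=r_1r_2$, and let $\Sigma_F=\operatorname{Var}(\operatorname{vec}F_t)$ be nonsingular. Define
$$f_t=\Sigma_F^{-1/2}\operatorname{vec}F_t,\qquad A=(R\otimes L)\Sigma_F^{1/2},\qquad \lambda=\sigma_r(A)^2 .$$
The number $\lambda$ is the factor strength. Let $Y$ and $E$ be the $p\times T$ matrices with columns $T^{-1/2}\operatorname{vec}Y_t$ and $T^{-1/2}\operatorname{vec}E_t$, and let $X=T^{-1/2}(f_1,\dots,f_T)'$. Then
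$$Y=AX'+E.\tag{2.1}$$
The vector factor model is the case $p_2=r_2=1$.

For $k\ge1$, let $J_k$ be the $T\times T$ matrix with entries $1/2$ on the $k$-th upper and lower diagonals and zeros elsewhere. Let $\Theta_k$ be the symmetric part of $\operatorname{Cov}(f_t,f_{t-k})$. Set $J_0=I_T$ and $\Theta_0=I_r$. All these matrices have norm at most one. We write $\Theta=(\Theta_1,\dots,\Theta_K)$ and $|\Theta|^2=K^{-1}\sum_{k=1}^K\|\Theta_k\|_F^2$.

### 2.2 Estimation

#### 2.2.1 Projection onto the Prominent Directions

For $\tau>0$, put
$$B=\tau(Y'Y+\tau I_T)^{-1},\qquad P=I_T-B .$$
The matrix $P$ approximately projects onto the principal component series whose variance exceeds $\tau$.

A *guess* $\tilde\Theta$ is a $K$-tuple of symmetric $r\times r$ matrices of norm at most one. For $V\in\mathbb R^{T\times r}$, consider
$$\langle V,\mathcal H(\tilde\Theta)V\rangle=\|BV\|_F^2+\frac1K\sum_{k=1}^K\big\|P(J_kV-V\tilde\Theta_k)\big\|_F^2 .\tag{2.2}$$
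This defines a nonnegative self-adjoint operator $\mathcal H(\tilde\Theta)$ on $\mathbb R^{T\times r}$ with the Frobenius inner product. The first term keeps $V$ among the prominent directions. The second is the orthogonality test of Section 1.

#### 2.2.2 Sample Estimation

Fix a threshold $\eta>0$. Let $V_1,\dots,V_q$ be the orthonormal eigenvectors of $\mathcal H(\tilde\Theta)$ with eigenvalues at most $\eta$. The guess is rejected if $q=0$. Otherwise put $\widehat V=[V_1,\dots,V_q]$.

Let $\widehat A$ and $\widehat X$ be the leading $r$ left singular vectors of $Y\widehat V$ and $P\widehat V$, respectively. Reshape the columns of $Y\widehat V$ into $p_1\times p_2$ matrices $H_j$. Let $\widehat L$ be the leading $r_1$ eigenvectors of $\sum_jH_jH_j'$, and $\widehat R$ the leading $r_2$ eigenvectors of $\sum_jH_j'H_j$. We call $(\widehat A,\widehat X,\widehat L,\widehat R)$ the *candidate* at $\tilde\Theta$. The list consists of the candidates over a grid of guesses.

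## 3 Theoretical Properties

**Assumption 1.** The noise $E$ is independent of $\{f_t\}$.

**Assumption 2.** The process $\{f_t\}$ is stationary with mean zero. For a constant $c_0$, $\operatorname{Var}(\sum_tg_t'f_t)\le c_0\sum_t\|g_t\|^2$ for all nonrandom vectors $g_t$, and $\mathbb E\|X'J_kX-\Theta_k\|_F^2\le c_0/T$ for $0\le k\le K$.

**Assumption 3.** The law of $\{f_t\}$ is drawn, independently of $E$, from laws that satisfy Assumption 2. Moreover $\Theta_k=\Theta_k^\circ+s_kI_r$, where, given $\Theta^\circ$, the vector $s\in\mathbb R^K$ has a density bounded by $b^K$ for some $b\ge1$.

By Assumption 1 we may condition on $E$, so we treat it as an arbitrary nonrandom matrix. For fixed $K$, Assumption 2 holds for linear processes with summable coefficients and i.i.d. innovations having four moments. Assumption 3 defines generic dynamics. For example, start from any spectral density that is bounded above and below, and perturb its first $K$ autocorrelations by small independent uniform amounts. Theorems 1 and 4 do not use Assumption 3.

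Let $E_0=(I-\Pi_A)E$. Define $B_0$, $P_0$ and $\mathcal H_0$ as in Section 2.2.1 with $E_0$ in place of $Y$. These objects do not depend on $X$. With $G=E'A(A'A)^{-1}$, put
$$\ell=\|B_0G\|_F,\qquad h=\|\tau(A'A)^{-1}+G'B_0G\|,\qquad \varepsilon^2=\frac{1+\|P_0\|_F^2}{T}+\ell^2+h^2 .$$
The matrix $G$ is the error of least squares for $X$ when $A$ is known. Thus $\ell$ is the part of that error which remains after a ridge regression on the rest of the noise. By Lemma 1,
$$\|P_0\|_F^2\le\sum_j\min\Big\{1,\frac{\sigma_j(E)^4}{\tau^2}\Big\},\qquad \ell\le\|G\|_F,\qquad \frac{\ell^2}{r}\le h\le\|W'(EE'+\tau I)W\|\tag{3.1}$$
for every $W$ with $A'W=I_r$. None of these quantities involves the time ordering of the noise.

Let $d\ge1$ be any integer with $\sigma_{d+1}(E)^2\le\tau$. It bounds the number of prominent noise components. The dynamics of the noise enter only through
$$\Delta^2=\lambda_{\min}\{\mathcal H_0(\Theta)\},\qquad v(D)=\operatorname{tr}\{D\,\mathcal H_0(\Theta)^{-1}D^*\}.$$
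Here a matrix $D$ with $T$ columns acts on $\mathbb R^{T\times r}$ by left multiplication. Finally, put $E_R=(\Pi_R\otimes I_{p_1})E$ and $E_L=(I_{p_2}\otimes\Pi_L)E$. Unless stated otherwise, constants depend only on $r$ and $c_0$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There are constants $C_1,c_1,C>0$ with the following property. Let $\alpha\in(0,1)$, and let $\tilde\Theta$ be a nonrandom guess such that*
$$C_1\big(\varepsilon^2/\alpha+|\tilde\Theta-\Theta|^2\big)\le\eta\le c_1\Delta^2.\tag{3.2}$$
*Put $\omega(D)=\sqrt{v(D)/(\alpha T)}+\|D\|\,\ell/\Delta$. With probability at least $1-\alpha$, the guess is not rejected and*
$$\operatorname{dist}(\widehat A,A)\le C\frac{\omega(E)}{\sqrt\lambda},\qquad \operatorname{dist}(\widehat X,X)\le C\{\omega(P_0)+\ell\},\tag{3.3}$$
$$\operatorname{dist}(\widehat L,L)\le C\Big\{\frac{\omega(E_R)}{\sqrt\lambda}+\frac{\omega(E)^2}{\lambda}\Big\},\qquad \operatorname{dist}(\widehat R,R)\le C\Big\{\frac{\omega(E_L)}{\sqrt\lambda}+\frac{\omega(E)^2}{\lambda}\Big\}.\tag{3.4}$$

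The error of the guess does not appear in (3.3) or (3.4), so a coarse grid costs no accuracy. To control $\Delta$ and $v(D)$ for arbitrary noise, we use the following form of the diamagnetic inequality.

**Proposition 1.** *For real symmetric matrices $N_1,\dots,N_K$ of any common size and any $t>0$,*
$$\int_{\mathbb R^K}\exp\Big\{-t\sum_{k=1}^K(N_k-s_kI)^2\Big\}\,ds\preceq\Big(\frac\pi t\Big)^{K/2}I .$$

Equality holds for commuting matrices. The right side is integrable at $t=\infty$ exactly when $K\ge3$, which explains the three cases in the main theorem.

**Theorem 2.** *Suppose Assumptions 1–3 hold, and let $\alpha\in(0,1/6)$. Put*
$$\Delta_*=\frac1{30b}\Big(\frac{\alpha}{rd}\Big)^{1/K},\qquad \kappa=b^2\times\begin{cases}rd/\alpha,&K=1,\\ \log(2rd/\alpha),&K=2,\\ K,&K\ge3.\end{cases}$$
*Run Algorithm 1 with $\eta=c_1\Delta_*^2$. There is a constant $c>0$ such that, for every noise array with $\varepsilon\le c\sqrt\alpha\,\Delta_*$, the following holds with probability at least $1-6\alpha$. The list contains the candidate at the grid point nearest to $\Theta$, and this candidate satisfies (3.3) and (3.4) with $\omega(D)$ replaced by*
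$$\omega_*(D)=\frac{\sqrt\kappa}{\alpha}\,\frac{\|D\|_F}{\sqrt T}+\frac{\|D\|\,\ell}{\Delta_*}.\tag{3.5}$$
*The list has at most $(C/\Delta_*)^{Kr(r+1)/2}$ members. For fixed $r,K,b$ and $\alpha$, this number is $O(d^{r(r+1)/2})$ and the running time is polynomial.*

**Remark 1.** An oracle who observes $X$ and regresses $Y$ on it makes the error $EX(X'X)^{-1}$. If the spectral density of $f_t$ is bounded above and below, then $\mathbb E\|EX\|_F^2\asymp\|E\|_F^2/T$. So for fixed $K\ge3$, the first term of (3.5) is the oracle error up to a constant. That constant does not depend on the number, strength or dynamics of the prominent noise components.

For the lower bounds, take $r=1$ and fix $K$. Let $\theta$ be uniform on $\mathcal Q=[-\frac1{4K},\frac1{4K}]^K$. Given $\theta$, let $f_t$ be Gaussian with unit variance and autocorrelations $\theta_1,\dots,\theta_K,0,0,\dots$. Assumptions 2 and 3 then hold. Write $\kappa_1(d)=d$, $\kappa_2(d)=\log(2d)$, and $\kappa_K(d)=1$ for $K\ge3$.

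**Theorem 3.** *There is $c_K>0$ such that the following holds for every estimator $\widehat A$, even one that is told $\theta$.*

*(i) Let $d$ be the $K$-th power of an integer, with $d^{1+2/K}\le T$, and let $p=d+1$. There are a loading $A$ of strength $\lambda$ and a stationary Gaussian noise independent of $(\theta,X)$, with $\operatorname{rank}E=d$, $\ell=0$ and $\mathbb E\|E\|_F^2=d\lambda$, such that*
$$\mathbb P\Big\{\operatorname{dist}(\widehat A,A)^2\ge c_K\,\kappa_K(d)\,\frac dT\Big\}\ge\frac17 .$$

*(ii) Let $p=2$ and $\tau=\sigma^2\le\min(\lambda,\mu)$. For every $T$, there are a loading of strength between $\lambda$ and $2\lambda$ and a stationary Gaussian noise independent of $(\theta,X)$, with $\mathbb E\|E\|^2\le3\mu$ and $\mathbb E\ell^2\le\mathbb Eh\le3\sigma^2/\lambda$, such that*
$$\mathbb P\Big\{\operatorname{dist}(\widehat A,A)\ge c_K\min\big(1,\sigma\sqrt\mu/\lambda\big)\Big\}\ge\frac14 .$$

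**Remark 2.** (i) In the first case, take $\tau$ small. Theorem 2 then applies when $d^{1+2/K}\lesssim T$ and gives $\operatorname{dist}(\widehat A,A)^2\lesssim\kappa_K(d)d/T$. So all three variance orders are optimal. In the second case, the bias in Theorem 2 is of order $\sigma\sqrt\mu/\lambda$. So the bias is optimal for bounded $d$.

(ii) Genericity cannot be dropped. Let the noise consist of $d$ independent copies of $f_t$, and let all $d+1$ loadings be orthogonal with equal length. The law of the data is then invariant under rotations of $\mathbb R^{d+1}$. A list that locates $A$ within distance $1/2$ must have size exponential in $d$.

(iii) The list cannot be dropped. Let each of those $d$ components instead have its own independent draw of $\theta$. The factor and the noise components are then exchangeable, so a successful list needs order $d$ members. This is the size given by Theorem 2 for $r=1$.

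Neither a list nor genericity is needed when the prominent noise is nearly white. The weak noise may still have any serial dependence.

**Theorem 4.** *Suppose Assumptions 1 and 2 hold with $r$ and $K$ fixed, and $K^{-1}\sum_{k=1}^K\Theta_k^2\succeq\gamma^2I$ for a fixed $\gamma>0$. Suppose also that $\varepsilon\to0$ and $\zeta=\max_{1\le k\le K}\|P_0J_kP_0\|\to0$. Let $\widehat r$ be the number of eigenvalues of $K^{-1}\sum_{k=1}^K(PJ_kP)^2$ above $\gamma^2/4$, and let $\widehat X_0$ hold their eigenvectors. Then $\mathbb P(\widehat r=r)\to1$.*

*Moreover, take $\eta=c_1\gamma^2/9$. The candidate at the grid point nearest to $(\widehat X_0'J_k\widehat X_0)_{k=1}^K$ satisfies (3.3) and (3.4) in the $O_p$ sense, with $\omega(D)=\|D\|_F/\sqrt T+\|D\|\ell$.*

**Remark 3.** A consistent $\widehat A$ also determines $(r_1,r_2)$. If $\widehat A_j$ are its reshaped columns, then $\|\sum_j\widehat A_j\widehat A_j'-r_2\Pi_L\|\to0$ in probability. So $r_1$ is estimated consistently by the number of eigenvalues of this sum above $1/2$.

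## 4 Examples

Both examples are analytical. We use the parametrization $\lambda\asymp p^{1-\delta_1}$ of Gao and Tsay (2023), with $0\le\delta_1<1$, and write $m=p^{\delta_1}$. The bounds hold with any prescribed probability below one. Their constants may depend on that probability and on $K$ and $b$.

**Example 1 (bounded average variance).** Suppose only that $\|E\|_F^2\le p$ and $\|\Pi_AE\|_F\lesssim1$. The second condition says that the noise is not concentrated on the loading space. It holds in probability, for every such noise array, if the two loading spaces are drawn uniformly and independently, because then $\mathbb E\Pi_A=(r/p)I$.

Fix $K\ge3$. Take $d=\lceil(C_2m)^{K/(K-1)}\rceil$ for a large constant $C_2$, and $\tau=p/d$. By (3.1),
$$\|P_0\|_F^2\le d,\qquad \ell\lesssim\lambda^{-1/2},\qquad h\lesssim d^{-1/K}/C_2+1/\lambda .$$
So Theorem 2 applies when $T\gtrsim m^{(K+2)/(K-1)}$ and $\lambda\gtrsim m^{2/(K-1)}$, with large enough constants. It gives
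$$\operatorname{dist}(\widehat A,A)\lesssim\sqrt{\frac mT}+m^{\frac1{K-1}}\frac{\|E\|}{\lambda},\qquad \operatorname{dist}(\widehat X,X)\lesssim m^{\frac1{K-1}}\Big(\sqrt{\frac mT}+\frac1{\sqrt\lambda}\Big).$$
Let $p,T\to\infty$ with $T\ge m^{1+\gamma}$ for some $\gamma>0$. For a large enough fixed $K$, the factors are then recovered consistently at every strength $\delta_1<1$. The loadings are also consistent if $\|E\|\le\lambda^{1-\gamma}$. When $\delta_1<1/2$, this last condition holds automatically for small $\gamma$.

**Example 2 (the Gao–Tsay model without whiteness).** Let $E_t=L_2\xi_tR_2'+Z_t$, and write $E=E^{(1)}+E^{(2)}$ accordingly. Assume the following.

- $E^{(1)}$ has fixed rank $d$ and column space equal to that of $R_2\otimes L_2$. Its nonzero singular values are of order $\sqrt\mu$, where $\mu=p^{1-\delta_2}$ and $0\le\delta_2\le1$.
- The angles between that space and the column space of $A$ are bounded away from zero.
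- $Z_t$ has mean zero, $\operatorname{Var}(\operatorname{vec}Z_t)$ is bounded, and $\|E^{(2)}\|^2\lesssim\nu^2:=1+p/T$.

The serial dependence of $\xi_t$, and its dependence on $Z_t$, are unrestricted. Let $p\to\infty$ and $m/T\to0$, and let $\tau$ be a large multiple of $\nu^2$. For any fixed $K\ge1$, Theorem 2 gives
$$\operatorname{dist}(\widehat L,L)\lesssim\frac{p^{(\delta_1-\delta_2)/2}}{\sqrt T}+\sqrt{\frac{p_1}{\lambda T}}+\frac mT+\frac{\sqrt\mu}{\lambda}.\tag{4.1}$$
For white noise with $\delta_2<\delta_1$ and $\delta_2\le1/2$, Gao and Tsay (2023, Theorem 1) obtain $p^{\delta_1-\delta_2}T^{-1/2}$. The first term of (4.1) has the square root of their dimension factor. The last term is the cost of unrestricted dependence, by Theorem 3(ii).

Finally, let $\xi_t$ be an ergodic white noise with nonsingular covariance, while $Z_t$ remains serially correlated. If the factors meet the condition on $\Theta$ in Theorem 4, then that theorem applies with $\tau=\nu\sqrt\lambda$.

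## 5 Concluding Remarks

Independence and generic dynamics are enough to separate factors from prominent noise, up to a short list. Three generic autocorrelations give the oracle order of variance, and fewer do not.

The results have three limitations. We have not shown that the factor $d^{1/K}$ in the bias and in the condition on $\varepsilon$ is necessary. The examples require $p^{\delta_1}=o(T)$, so methods built for white noise remain preferable in some regimes when the noise is known to be white. We have also not studied the tuning parameters or the finite-sample behavior numerically.

## Appendix

### A.1 Modeling Algorithm

**Algorithm 1.** The inputs are the data, $(r_1,r_2)$, $K$, $\tau$ and $\eta$.

1. Compute $P$ and $B$.
2. Form a grid of guesses such that every guess lies within $\sqrt{\eta/(2C_1)}$ of a grid point in the norm $|\cdot|$. To do so, take symmetric matrices with entries on a lattice in $[-1,1]$ and clip their eigenvalues to $[-1,1]$. This gives at most $(C/\sqrt\eta)^{Kr(r+1)/2}$ points.
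3. At each grid point, diagonalize the $rT\times rT$ matrix $\mathcal H(\tilde\Theta)$.
4. Return the candidates at all grid points that are not rejected.

If the order is unknown but bounded, merge the lists over its possible values.

### A.2 Proofs

We use one perturbation bound repeatedly. If $S$ has rank $k$ and $\widehat S$ holds the leading $k$ left singular vectors of $S+N$, then
$$\operatorname{dist}(\widehat S,S)\le2\|N\|/\sigma_k(S).\tag{A.1}$$
This holds because $\|(I-\Pi_{\widehat S})S\|\le\sigma_{k+1}(S+N)+\|N\|\le2\|N\|$.

Write $\mathcal H(\tilde\Theta)=\mathcal S^*\mathcal S$, where $\mathcal SV$ has the $K+1$ blocks $BV$ and $K^{-1/2}P(J_kV-V\tilde\Theta_k)$. Define $\mathcal S_0$ in the same way from $B_0$ and $P_0$, and denote its blocks by $\mathcal S_{0,0},\dots,\mathcal S_{0,K}$. Note that $\|\mathcal H_0\|\le5$.

**Lemma 1.** *The bounds (3.1) hold. Moreover $P=P_0+UMU'$, where*
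$$U=B_0X+\Lambda,\qquad \Lambda=B_0G,\qquad M^{-1}=\tau(A'A)^{-1}+(X+G)'B_0(X+G).$$

**Proof.** We have $\Pi_AY=A(X+G)'$ and $(I-\Pi_A)Y=E_0$. Hence
$$B^{-1}=B_0^{-1}+\tau^{-1}(X+G)A'A(X+G)',$$
and the Woodbury formula gives the expression for $P$.

The eigenvalues of $P_0$ are $\sigma_j(E_0)^2/\{\sigma_j(E_0)^2+\tau\}$, and $\sigma_j(E_0)\le\sigma_j(E)$. This gives the first bound in (3.1). The two bounds on $\ell$ follow from $B_0^2\preceq B_0\preceq I$.

If $A'W=I$, then $W=A(A'A)^{-1}+W_0$ with $\Pi_AW_0=0$, and $E'W=G+E_0'W_0$. The ridge identity $\min_w\{\|y+E_0'w\|^2+\tau\|w\|^2\}=y'B_0y$ now yields $W'(EE'+\tau I)W\succeq\tau(A'A)^{-1}+G'B_0G$. $\square$

In the next two lemmas we assume (3.2) and write $\bar\varepsilon=\varepsilon/\sqrt\alpha$. Taking $C_1$ large and $c_1$ small makes $\bar\varepsilon$, $\eta$, $\bar\varepsilon/\Delta$ and $|\tilde\Theta-\Theta|/\Delta$ as small as needed.

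**Lemma 2.** *There is an event $\Omega$ of probability at least $1-\alpha/2$ on which $\|P_0X\|_F\le C\|P_0\|_F/\sqrt{\alpha T}$,*
$$\|X'X-I\|+\|U-X\|+\|M-I\|+\|P-P_0-XX'\|\le C\bar\varepsilon,\tag{A.2}$$
*and $\|\mathcal SX\|^2\le\eta/16$.*

**Proof.** Assumption 2 gives $\mathbb E\|DX\|_F^2\le c_0r\|D\|_F^2/T$ for nonrandom $D$. By Markov's inequality, with probability at least $1-\alpha/2$ we have the first claim and
$$\|X'X-I\|_F^2+\frac1K\sum_{k=1}^K\big(\|P_0J_kX\|_F^2+\|X'J_kX-\Theta_k\|_F^2\big)\le C\bar\varepsilon^2.\tag{A.3}$$
Now $U-X=\Lambda-P_0X$, and
$$M^{-1}=X'X-X'P_0X+X'\Lambda+\Lambda'X+\{\tau(A'A)^{-1}+G'B_0G\}.$$
These identities and Lemma 1 give (A.2).

By (A.2), $\|BX\|_F\le C\bar\varepsilon$. Up to an error of norm $C\bar\varepsilon$, the matrix $P(J_kX-X\tilde\Theta_k)$ equals
$$P_0J_kX-P_0X\tilde\Theta_k+X(X'J_kX-X'X\tilde\Theta_k).$$
Hence (A.3) gives $\|\mathcal SX\|^2\le C(\bar\varepsilon^2+|\tilde\Theta-\Theta|^2)\le\eta/16$. $\square$

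The next lemma says that eigenvectors with small eigenvalues are nearly orthogonal to any fixed set of directions.

**Lemma 3.** *Let $D$ be a nonrandom matrix with $T$ columns. On $\Omega$, outside an event of probability $\alpha/8$, every unit eigenvector $V$ of $\mathcal H(\tilde\Theta)$ with eigenvalue at most $\eta$ satisfies $\|DV\|_F\le C\omega(D)$.*

**Proof.** Changing the guess from $\Theta$ to $\tilde\Theta$ changes $\mathcal S_0$ by at most $|\tilde\Theta-\Theta|\le\Delta/2$ in norm. Therefore $\mathcal H_0:=\mathcal H_0(\tilde\Theta)$ satisfies
$$\mathcal H_0\succeq\tfrac14\mathcal H_0(\Theta)\succeq\tfrac14\Delta^2I\succeq2\eta I.\tag{A.4}$$
Put $\mathcal E=\mathcal S-\mathcal S_0$, so that $\mathcal H=\mathcal H_0+\mathcal S_0^*\mathcal E+\mathcal E^*\mathcal S$. If $\mathcal HV=\rho V$ with $\rho\le\eta$, then
$$V=-\sum_{j\ge0}\rho^j\mathcal H_0^{-j-1}\big(\mathcal S_0^*\mathcal EV+\mathcal E^*\mathcal SV\big).\tag{A.5}$$

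By Lemma 1, $P-P_0=B_0-B=UMU'$. Set $w_0=1$ and $w_k=K^{-1/2}$ for $k\ge1$. Then
$$\mathcal S_0^*\mathcal EV=\sum_{k=0}^K\mathcal S_{0,k}^*(U\Gamma_k),\qquad \mathcal E^*\mathcal SV=\sum_{k=0}^Kw_kJ_kU\tilde\Gamma_k,$$
with $r\times r$ coefficients defined as follows. Writing $(Q_0,\dots,Q_K)=\mathcal SV$, for $k\ge1$,
$$\Gamma_0=-MU'V,\qquad \Gamma_k=w_kMU'(J_kV-V\tilde\Theta_k),$$
$$\tilde\Gamma_0=-MU'\Big(Q_0+\sum_{k\ge1}w_kQ_k\tilde\Theta_k\Big),\qquad \tilde\Gamma_k=MU'Q_k .$$
Since $\|\mathcal SV\|^2=\rho$, on $\Omega$ we have $\sum_k\|\Gamma_k\|_F^2\le C$ and $\sum_k\|\tilde\Gamma_k\|_F^2\le C\eta$.

Keep these coefficients fixed, and substitute $U=B_0X+\Lambda$ in the two sums. By (A.4), both $\eta^j\|\mathcal H_0^{-j-1}\mathcal S_0^*\|$ and $\eta^{j+1/2}\|\mathcal H_0^{-j-1}\|$ are at most $2^{1-j}/\Delta$. So the terms with $\Lambda$ contribute at most $C\|D\|\ell/\Delta$ to $\|DV\|_F$.

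For the terms with $B_0X$, expand the coefficients in the matrix units $e_ae_b'$. By the Cauchy–Schwarz inequality, their contribution is at most $C\sum_j\eta^j\Phi_j$, where
$$\Phi_j^2=\sum_{k,a,b}\Big\{\big\|D\mathcal H_0^{-j-1}\mathcal S_{0,k}^*(B_0Xe_ae_b')\big\|_F^2+\eta w_k^2\big\|D\mathcal H_0^{-j-1}(J_kB_0Xe_ae_b')\big\|_F^2\Big\}.$$
The variable $\Phi_j$ does not involve $V$, and only $X$ is random in it.

Each column of $X$ has second-moment matrix at most $(c_0/T)I$. So for a nonrandom linear map $\mathcal M$ and a nonrandom matrix $N$ with $\|N\|\le1$,
$$\sum_{a,b}\mathbb E\|\mathcal M(NXe_ae_b')\|_F^2\le\frac{c_0r}{T}\operatorname{tr}(\mathcal M\mathcal M^*).$$
Using $\sum_k\mathcal S_{0,k}^*\mathcal S_{0,k}=\mathcal H_0$, $\sum_kw_k^2=2$ and (A.4), we obtain
$$\mathbb E\Phi_j^2\le\frac{c_0r}T\operatorname{tr}\big\{D(\mathcal H_0^{-2j-1}+2\eta\mathcal H_0^{-2j-2})D^*\big\}\le\frac{8c_0r}{T}(2\eta)^{-2j}v(D).$$
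Minkowski's inequality gives $\mathbb E(\sum_j\eta^j\Phi_j)^2\le Cv(D)/T$. Markov's inequality completes the proof. $\square$

**Proof of Theorem 1.** Work on $\Omega$, and apply Lemma 3 to $D=P_0,E,E_R$ and $E_L$. The total failure probability is at most $\alpha$.

We first bound $q$. Since $v(P_0)\le r\|P_0\|_F^2/\Delta^2$, we have $\omega(P_0)\le C\bar\varepsilon/\Delta$. Hence
$$\|V_i-UMU'V_i\|_F\le\|BV_i\|_F+\|P_0V_i\|_F\le\sqrt\eta+C\bar\varepsilon/\Delta\le\tfrac12 .$$
So each $V_i$ has squared projection at least $3/4$ on the space $\{U\Gamma:\Gamma\in\mathbb R^{r\times r}\}$, which has dimension $r^2$. It follows that $q\le2r^2$. Thus $\|D\widehat V\|_F\le C\omega(D)$ for the four choices of $D$.

Next we show that $\widehat V$ captures every factor. Write $X=\sum_ia_iV_i+N$, with $N$ orthogonal to all $V_i$. Then $\|N\|_F^2\le\|\mathcal SX\|^2/\eta\le1/16$, so $q\ge1$. By (A.2), the matrix $X'\widehat V(a\otimes I_r)=X'X-X'N$ has smallest singular value at least $1/2$. Since $\|a\|\le\|X\|_F\le2\sqrt r$,
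$$\sigma_r(X'\widehat V)\ge1/(4\sqrt r).$$

Applying (A.1) to $Y\widehat V=AX'\widehat V+E\widehat V$ gives the bound for $\widehat A$. For $\widehat X$, write
$$P\widehat V=X(MU'\widehat V)+(\Lambda-P_0X)MU'\widehat V+P_0\widehat V .$$
By (A.2), the $r$-th singular value of the first term is bounded below. Also $\|P_0X\|_F\le C\omega(P_0)$, because $v(P_0)\ge\|P_0\|_F^2/5$. A second use of (A.1) proves (3.3).

For (3.4), reshape the columns of $AX'\widehat V$ and $E\widehat V$ into matrices $S_j$ and $N_j$. We have $AX'\widehat V\widehat V'XA'\succeq c\lambda\,\Pi_R\otimes\Pi_L$. Summing its diagonal blocks gives $\sum_jS_jS_j'\succeq c\lambda\Pi_L$. So $S=[S_1,S_2,\dots]$ has the column space of $L$, and $\sigma_{r_1}(S)\ge c\sqrt\lambda$. Because $S_j=S_j\Pi_R$,
$$\sum_jH_jH_j'=(S+N^{(1)})(S+N^{(1)})'+N^{(2)}N^{(2)\prime},$$
where $N^{(1)}=[N_j\Pi_R]_j$ and $N^{(2)}=[N_j(I-\Pi_R)]_j$. Here $\|N^{(1)}\|_F=\|E_R\widehat V\|_F$.

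We may assume $\|N^{(1)}\|\le\sigma_{r_1}(S)/2$, since otherwise (3.4) is trivial. Let $\bar S$ be the best rank-$r_1$ approximation of $S+N^{(1)}$. By (A.1), $\operatorname{dist}(\bar S,L)\le C\omega(E_R)/\sqrt\lambda$. The matrix $\sum_jH_jH_j'$ differs from $\bar S\bar S'$ by at most $\|N^{(1)}\|^2+\|N^{(2)}\|^2\le\|E\widehat V\|_F^2$ in norm. So (A.1) also gives $\operatorname{dist}(\widehat L,\bar S)\le C\omega(E)^2/\lambda$. The argument for $\widehat R$ is symmetric. $\square$

**Proof of Proposition 1.** For a standard normal variable $g$ and an integer $n\ge1$,
$$\exp\{-(t/n)(N_k-s_kI)^2\}=\mathbb E\exp\{i\sqrt{2t/n}\,g\,(N_k-s_kI)\}.$$
Use an independent normal variable for each factor in the product below, and collect the scalar phases. This gives
$$\Big(\prod_{k=1}^Ke^{-(t/n)(N_k-s_kI)^2}\Big)^n=\mathbb E\big[e^{-is'z}\,\mathcal U\big],$$
where $z\sim N(0,2tI_K)$ and $\mathcal U$ is a random unitary matrix that does not depend on $s$.

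Multiply by $e^{-a\|s\|^2}$ with $a>0$, and integrate over $s$. The result is $(\pi/a)^{K/2}\,\mathbb E[e^{-\|z\|^2/(4a)}\mathcal U]$. Its norm is at most
$$(\pi/a)^{K/2}\,\mathbb Ee^{-\|z\|^2/(4a)}=\{\pi/(a+t)\}^{K/2}.$$
Let $n\to\infty$, using the Lie product formula and dominated convergence. Then let $a\downarrow0$, using monotone convergence for each quadratic form. $\square$

**Proof of Theorem 2.** Condition on $\Theta^\circ$. Define self-adjoint operators on $\mathbb R^{T\times r}$ by
$$\mathcal N_kV=P_0J_kP_0V-V\Theta_k^\circ,\qquad \mathcal G=\frac1K\sum_{k=1}^K(\mathcal N_k-s_k)^2 .$$
The $\mathcal N_k$ do not depend on $s$, and $\|\mathcal G\|\le4$. We have the identity
$$(\mathcal N_k-s_k)V=P_0(J_kV-V\Theta_k)-P_0J_kB_0V-B_0V\Theta_k .$$
Together with $(x+2y)^2\le5(x^2+y^2)$, it gives the first inequality below. Proposition 1 and Assumption 3 give the second:
$$\mathcal G\preceq5\mathcal H_0(\Theta),\qquad \mathbb Ee^{-t\mathcal G}\preceq\min\{1,(\pi Kb^2/t)^{K/2}\}\,I.\tag{A.6}$$

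*Separation.* Let $\Pi$ project onto the eigenvectors of $P_0$ with eigenvalues above $1/2$. It has rank at most $d$, and hence rank at most $rd$ on $\mathbb R^{T\times r}$.

Suppose $\Delta\le\Delta_*$, and let $V$ be a unit vector with $\langle V,\mathcal H_0(\Theta)V\rangle\le\Delta_*^2$. Then $\|(I-\Pi)V\|_F\le2\|B_0V\|_F\le2\Delta_*$. Consequently $\|\Pi V\|_F^2\ge3/4$ and $\|\mathcal G^{1/2}\Pi V\|_F\le(\sqrt5+4)\Delta_*$. So the unit vector $\bar V=\Pi V/\|\Pi V\|_F$ satisfies $\langle\bar V,\mathcal G\bar V\rangle\le52\Delta_*^2$. By Jensen's inequality,
$$\operatorname{tr}(\Pi e^{-t\mathcal G}\Pi)\ge\langle\bar V,e^{-t\mathcal G}\bar V\rangle\ge e^{-52t\Delta_*^2}.$$
Take $t=K/(104\Delta_*^2)$. Markov's inequality and (A.6) give
$$\mathbb P(\Delta\le\Delta_*)\le rd\,(104\pi e\,b^2\Delta_*^2)^{K/2}\le rd\,(30b\Delta_*)^K=\alpha .$$

*Variance.* On $\{\Delta>\Delta_*\}$ we have $6\mathcal H_0(\Theta)\succeq\mathcal G+\Delta_*^2I$. By (A.6),
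$$\mathbb E(\mathcal G+\Delta_*^2I)^{-1}\preceq\int_0^\infty e^{-t\Delta_*^2}\min\{1,(\pi Kb^2/t)^{K/2}\}\,dt\;I .$$
The integral is at most $\pi b/\Delta_*$ if $K=1$. It is at most $2\pi b^2\{2-\log(2\pi b^2\Delta_*^2)\}$ if $K=2$, and at most $3\pi Kb^2$ if $K\ge3$. In each case it is at most $C\kappa$. Therefore
$$\mathbb E[v(D)\,1\{\Delta>\Delta_*\}]\le C\kappa\|D\|_F^2 .$$

With probability at least $1-5\alpha$ over the law of the factors, we thus have $\Delta>\Delta_*$ and $v(D)\le C\kappa\|D\|_F^2/\alpha$ for $D=P_0,E,E_R,E_L$. Given such a law, the grid point nearest to $\Theta$ is nonrandom. It satisfies (3.2) if $c$ is small enough. Theorem 1 finishes the proof. $\square$

**Proof of Theorem 3.** In this proof, constants depend only on $K$.

(i) Write $d=n^K$. Divide $\mathcal Q$ into $d$ equal cubes with centers $\theta^1,\dots,\theta^d$. Let $z_{1t},\dots,z_{dt}$ be independent Gaussian series from the same family as $f_t$, with these parameters. For an orthogonal matrix $O$, set
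$$Y_t=\sqrt\lambda\,O\,(f_t,z_{1t},\dots,z_{dt})',\qquad A=\sqrt\lambda\,Oe_0 .$$
Then $E'A=0$, so the noise has the stated properties. It suffices to prove the bound when $O$ is Haar distributed and independent of $\theta$.

Given $\theta$, put $g_j=\max(\|\theta-\theta^j\|,1/n)$. For uniform signs $\varsigma\in\{\pm1\}^d$ and a small constant $c\le1/2$, define
$$x_0=0,\quad x_j=\frac{c\,\varsigma_j}{g_j\sqrt T},\quad \rho=\|x\|,\quad w=\frac{e_0+x}{\sqrt{1+\rho^2}},\quad O_\varsigma=I-2ww' .$$
The number $\rho$ does not depend on $\varsigma$, and $\rho^2\le c^2dn^2/T\le c^2$. For each $i\le n$, the point $\theta$ lies in a block of $i^K$ cubes with diameter at most $i/n$. So the $j$-th smallest of the $g$'s is at most $2j^{1/K}/n$, and
$$\rho^2\ge\frac{c^2n^2}{4T}\sum_{j=1}^dj^{-2/K}\ge c'\kappa_K(d)\frac dT.\tag{A.7}$$

Take $O=\bar OO_\varsigma$, with $\bar O$ Haar and independent of $(\theta,\varsigma)$. Then $O$ is Haar and independent of $\theta$. Revealing $\bar O$ can only help the estimator, so we may take $\bar O=I$.

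Put $D_k=\operatorname{diag}(0,\theta^1_k-\theta_k,\dots,\theta^d_k-\theta_k)$. The stacked data, divided by $\sqrt\lambda$, have covariance
$$\Sigma_\varsigma=I+2\sum_{k=1}^KJ_k\otimes(\theta_kI+O_\varsigma D_kO_\varsigma),$$
whose eigenvalues lie in $[1/2,3/2]$. Let $\tilde\varsigma$ differ from $\varsigma$ in one coordinate, with corresponding vector $\tilde w$. Then
$$\|D_k(w-\tilde w)\|\le\frac{2c}{\sqrt T},\qquad \|w-\tilde w\|\le\frac{2cn}{\sqrt T},\qquad \|D_kw\|,\ \|D_k\tilde w\|\le c\sqrt{\frac dT}.$$
Expand $O_\varsigma D_kO_\varsigma=D_k-2ww'D_k-2D_kww'+4(w'D_kw)ww'$ and use $dn^2\le T$. This gives
$$\|O_\varsigma D_kO_\varsigma-O_{\tilde\varsigma}D_kO_{\tilde\varsigma}\|_F\le Cc/\sqrt T .$$
Since $\|J_k\|_F^2\le T$, the Kullback–Leibler divergence between the two laws is at most $C\|\Sigma_\varsigma-\Sigma_{\tilde\varsigma}\|_F^2\le Cc^2$. For small $c$, their total variation distance is at most $1/2$. So any estimate of a given $\varsigma_j$ is wrong with probability at least $1/4$.

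Up to sign, the loading direction is $u=\{(1-\rho^2)e_0+2x\}/(1+\rho^2)$. Represent $\widehat A$ by a unit vector $\hat u$ with $\hat u_0\ge0$, and put
$$\Xi=\sum_jx_j^2\,1\{\operatorname{sign}\hat u_j\ne\varsigma_j\},$$
with $\operatorname{sign}0=1$. Then $0\le\Xi\le\rho^2$ and $\mathbb E\Xi\ge\rho^2/4$, so $\mathbb P(\Xi\ge\rho^2/8)\ge1/7$. We also have $\|\hat u-u\|^2\ge\Xi$ and $\|\hat u+u\|\ge u_0\ge\rho$. Hence
$$\operatorname{dist}(\widehat A,A)^2\ge\tfrac12\min_\pm\|\hat u\pm u\|^2\ge\Xi/2 .$$
Now apply (A.7).

(ii) Let $A_0=\sqrt\lambda(1,0)'$ and $A_1=\sqrt\lambda(1,\beta)'$, where $\beta=c\min(1,\sigma\sqrt\mu/\lambda)$. Let $E_t=Sz_t$ with $S=\operatorname{diag}(\sigma,\sqrt\mu)$. Here $z_t$ is Gaussian with variance $I+\Psi_0$ and symmetric autocovariances $\Psi_1,\dots,\Psi_K,0,0,\dots$.

Draw the free entries of $\Psi_0,\dots,\Psi_K$ independently and uniformly from $[-a,a]$, where $a=1/\{16(K+1)\}$. Every draw gives a positive spectral density. The stated moment bounds follow from (3.1) with $W=(1,0)'/\sqrt\lambda$.

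Put $\theta_0=1$. Given $\theta$, the data have the same law under $(A_1,\Psi)$ as under $(A_0,\tilde\Psi)$, where
$$\tilde\Psi_k=\Psi_k+\theta_k\begin{pmatrix}0&\lambda\beta/(\sigma\sqrt\mu)\\ \lambda\beta/(\sigma\sqrt\mu)&\lambda\beta^2/\mu\end{pmatrix}.$$
Each shifted entry moves by at most $c$. So the two mixtures over $\Psi$ are within total variation $(K+1)c/a$, which is at most $1/2$ for small $c$. Since $\operatorname{dist}(A_0,A_1)\ge\beta/2$, under one of the mixtures the error is at least $\beta/4$ with probability at least $1/4$. Some fixed value of $\Psi$ has the same property. $\square$

**Proof of Theorem 4.** For a unit vector $V$, the assumptions give
$$\Big\{K^{-1}\sum_{k=1}^K\|P_0J_kP_0V-V\Theta_k\|_F^2\Big\}^{1/2}\ge\gamma-\zeta .$$
The first inequality in (A.6) is deterministic. It therefore gives $\Delta\ge(\gamma-\zeta)/\sqrt5\ge\gamma/3$ eventually. In particular, $v(D)\le9r\|D\|_F^2/\gamma^2$.

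The proofs of (A.2) and (A.3) used only that $\bar\varepsilon$ is small. They give $\|PJ_kP-X\Theta_kX'\|\le\zeta+O_p(\varepsilon)$. The matrix $K^{-1/2}[X\Theta_1X',\dots,X\Theta_KX']$ has rank $r$, and its $r$-th singular value is at least $\gamma-o_p(1)$. Weyl's inequality gives $\mathbb P(\widehat r=r)\to1$. By (A.1), $\widehat X_0=XO+o_p(1)$ for some orthogonal $O$.

So, with probability tending to one, the chosen grid point is within $\sqrt{3\eta/(4C_1)}$ of the set $\{(O'\Theta_kO)_k:O\text{ orthogonal}\}$. For each grid point with this property, fix one such $O$ and apply Theorem 1 to $(AO,XO)$. This rotation changes none of $\varepsilon$, $\ell$, $\Delta$ and $v(D)$. The grid has bounded size, so a union bound completes the proof. $\square$

**Proof of the claims in Example 2.** Let $\tilde A=(I-\Pi_{E^{(1)}})A$ and $W=\tilde A(\tilde A'\tilde A)^{-1}$. Then $A'W=I$, $E^{(1)\prime}W=0$ and $\|W\|^2\lesssim1/\lambda$. For $\tau=C_2\nu^2$, (3.1) gives
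$$h\lesssim\nu^2/\lambda\to0,\qquad \ell\lesssim\nu/\sqrt\lambda,\qquad \|P_0\|_F^2/T\le d/T+O(C_2^{-2}).$$
So Theorem 2 applies when $C_2$ is large.

We need a second bound on $\ell$. Put $\bar E^{(i)}=(I-\Pi_A)E^{(i)}$. Let $w=\bar E^{(1)}z$ be the projection of $W$ onto the column space of $\bar E^{(1)}$, with $z$ of minimal norm. Then $w$ is nonrandom and $\|z\|\lesssim(\lambda\mu)^{-1/2}$. Since $G=E'\Pi_AW$ and $E^{(1)\prime}\Pi_AW=-\bar E^{(1)\prime}w$,
$$G=E^{(2)\prime}\Pi_AW+\bar E^{(2)\prime}w-E_0'E_0z+E_0'\bar E^{(2)}z .$$
The first two terms are $O_p(\lambda^{-1/2})$, because $Z_t$ has bounded covariance. Also $\|B_0E_0'E_0\|\le\tau$ and $\|B_0E_0'\|\le\sqrt\tau$. Hence $\ell\lesssim\lambda^{-1/2}(1+\nu^2/\sqrt\mu)$.

Use the second bound on $\ell$ when $\mu\ge\nu^2$, and the first otherwise. Since $\|E\|\lesssim\sqrt\mu+\nu$, we get $\|E\|\ell/\sqrt\lambda\lesssim(\sqrt\mu+\nu^2)/\lambda$. Finally, $\|E_R\|_F^2\lesssim\mu+p_1$ and $\|E\|_F^2\lesssim p$. Substituting in (3.4) and (3.5), and using $\operatorname{dist}\le1$, gives (4.1).

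For the last claim, let $\Pi_\xi$ project onto the row space of $E^{(1)}$. From $P_0=E_0'(E_0E_0'+\tau I)^{-1}E_0$ we get $\|(I-\Pi_\xi)P_0\|\le\|E^{(2)}\|/(2\sqrt\tau)$. So
$$\zeta\le\max_{1\le k\le K}\|\Pi_\xi J_k\Pi_\xi\|+\|E^{(2)}\|/\sqrt\tau .$$
The first term tends to zero by the ergodic theorem. With $\tau=\nu\sqrt\lambda$, the second term tends to zero, and so does $\varepsilon$ by (3.1). $\square$

## References

Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. *Econometrica* 70, 191–221.

Barros, A. K. and Cichocki, A. (2001). Extraction of specific signals with temporal structure. *Neural Computation* 13, 1995–2003.

Belouchrani, A., Abed-Meraim, K., Cardoso, J.-F. and Moulines, E. (1997). A blind source separation technique using second-order statistics. *IEEE Transactions on Signal Processing* 45, 434–444.

Cerjan, A., Loring, T. A. and Vides, F. (2022). Quadratic pseudospectrum for identifying localized states. arXiv:2204.10450.

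Chamberlain, G. and Rothschild, M. (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. *Econometrica* 51, 1281–1304.

Chang, J., Guo, B. and Yao, Q. (2018). Principal component analysis for second-order stationary vector time series. *Annals of Statistics* 46, 2094–2124.

Chang, J., Huang, G., Yao, Q. and Yu, L. (2026). CP-factorization for high dimensional tensor time series and double projection iterations. arXiv:2606.08560.

Charikar, M., Steinhardt, J. and Valiant, G. (2017). Learning from untrusted data. *Proceedings of STOC*, 47–60.

Chen, E. Y. and Fan, J. (2023). Statistical inference for high-dimensional matrix-variate factor models. *Journal of the American Statistical Association* 118, 1038–1055.

Gao, Z. and Tsay, R. S. (2023). Denoising and multilinear projected-estimation of high-dimensional matrix-variate factor time series. arXiv:2309.02674.

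Han, Y., Chen, R., Yang, D. and Zhang, C.-H. (2024). Tensor factor model estimation by iterative projection. *Annals of Statistics* 52, 2641–2667.

He, H. and Kressner, D. (2022). Randomized joint diagonalization of symmetric matrices. arXiv:2212.07248.

Hess, H., Schrader, R. and Uhlenbrock, D. A. (1980). Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds. *Journal of Differential Geometry* 15, 27–37.

Kato, T. (1972). Schrödinger operators with singular potentials. *Israel Journal of Mathematics* 13, 135–148.

Lam, C. and Yao, Q. (2012). Factor modeling for high-dimensional time series: inference for the number of factors. *Annals of Statistics* 40, 694–726.

Qiao, X., Wang, Z., Yao, Q. and Zhang, B. (2025). Weight-calibrated estimation for factor models of high-dimensional time series. arXiv:2505.01357.

Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms. *Journal of the ACM* 51, 385–463.

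Wang, D., Liu, X. and Chen, R. (2019). Factor models for matrix-valued high-dimensional time series. *Journal of Econometrics* 208, 231–248.

Wegner, F. (1981). Bounds on the density of states in disordered systems. *Zeitschrift für Physik B* 44, 9–15.

Wouters, B. and Diks, C. (2026). Model-agnostic noise reduction for high-dimensional time series data. arXiv:2609.27614.

Yu, L., He, Y., Kong, X. and Zhang, X. (2022). Projected estimation for large-dimensional matrix factor models. *Journal of Econometrics* 229, 201–217.

Zhang, B., Hao, S. and Yao, Q. (2022). Blind source separation over space. arXiv:2201.02023.
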